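\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\actsfromleft}{\mathrel{\circlearrowright}}
\newcommand{\actsfromright}{\mathrel{\circlearrowleft}}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Burnside groups and weight decompositions]{Equivariant Burnside groups and weight decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

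\begin{abstract}
We give a closed formula, with a short proof, for the Burnside class of a linear or projective linear action of a finite group. It replaces the recursive algorithm of Kresch and Tschinkel by a sum over ordered weight decompositions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $V$ be a faithful representation of a finite group $G$, of dimension $n\ge 1$, over a field $k$ of characteristic zero that has a primitive $|G|$-th root of unity. Write $C\subseteq G$ for the subgroup of scalars. The \emph{equivariant Burnside groups} of Kresch and Tschinkel \cite{BnG}, surveyed in \cite{survey}, receive three birational invariants attached to $V$:
\begin{itemize}
\item the class $[V\actsfromright G]^{\mathrm{naive}}\in\Burn_n(G)$ of the linear action,
\item the class $[\bP(1\oplus V)\actsfromright G]\in\Burn_n(G)$ of its compactification,
\item the class $[\bP(V)\actsfromright G/C]\in\Burn_{n-1}(G/C)$ of the projective linear action.
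\end{itemize}

The main result of \cite{KT}, Theorems 8.4 and 8.5 there, is an algorithm for these classes. It derives all three from one class in an indexed Burnside group, and computes that class by a double recursion, on the dimension and on chains of stabilizer groups. The recursion passes through Burnside groups with many indices, using products, restriction, induction, and changes of indexing. The algorithm was implemented by Tschinkel, Yang, and Zhang \cite{TYZ} and adapted to toric varieties in \cite{toric}. We know of no other general method for linear actions.

In this paper we show that no recursion is needed. Let $\Sigma$ be the set of sequences $\sigma=(V_1,\dots,V_r)$ that list, in some order, the weight spaces of an abelian subgroup of $G$. Let $H_\sigma$ be the group of all elements of $G$ that act by a scalar on each $V_i$, and let $\chi_i$ be its character on $V_i$. Then
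\begin{equation}
\label{eqn.intro}
[\bP(V)\actsfromright G/C]=\sum_{\sigma\in\Sigma/G}
\big(H_\sigma/C,\ Z_G(H_\sigma)/H_\sigma\actsfromleft k(P_\sigma),\ \beta_\sigma\big),
\end{equation}
where
\[
P_\sigma:=\bP(V_1)\times\dots\times\bP(V_r),\qquad
\beta_\sigma:=(\chi_2-\chi_1,\dots,\chi_r-\chi_{r-1}).
\]
Theorem~\ref{theo.indexed} gives such a formula for the indexed class, and takes the place of the recursion of \cite[Theorem 8.4]{KT}. Theorem~\ref{theo.main} contains \cite[Theorem 8.5]{KT}, under the same hypotheses, and evaluates its three right-hand sides.

The idea is to blow up more. The model in \cite{KT} is built from intersections of eigenspaces, while ours is built from intersections of \emph{sums} of weight spaces. On this model, a component of a fixed locus either comes from some $\sigma\in\Sigma$, or has normal weights that contain a cycle
\[
\chi_{i+1}-\chi_i,\quad\dots,\quad \chi_j-\chi_{j-1},\quad \chi_i-\chi_j
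\]
(with the last term omitted if it is zero). These add up to zero, so the component contributes nothing. This disposes of the jumping of stabilizers along open strata, which is the reason for the recursion in \cite{KT}.

The choice of arrangement, this dichotomy, and the closed formulas are what is new here. The construction of a model from an arrangement, and its charts, are due to De Concini and Procesi \cite{DP}. The encoding of points by chains and lines, and the use of such models to make stabilizers abelian, come from \cite{FK} and \cite{BG}. Products of projective spaces and consecutive differences of characters already describe the strata in \cite[Sections 7 and 8]{KT}. The vanishing relation is from \cite{BnG}, and the passage to line bundles follows \cite{struct}. We prove what we need of all these. The only imported result on Burnside groups is that the classes are well defined.

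Section~\ref{sect.gen} fixes notation and reduces the three classes to the indexed one. Section~\ref{sect.model} constructs the model. Section~\ref{sect.comp} proves the formulas, and Section~\ref{sect.exa} compares them with computations in \cite{KT}.

\section{Generalities}
\label{sect.gen}

Groups act on the right, $\bP(V)$ is the space of lines in $V$, and the character group $H^\vee=\Hom(H,k^\times)$ is written additively.

\subsection*{Symbols}
The group $\Burn_n(G)$ of \cite{BnG}, in the presentation of \cite[Section 2]{KT}, is generated by symbols
\[ (H,Y\actsfromleft K,\beta). \]
Here $H\subseteq G$ is abelian, $Y\subseteq Z_G(H)/H$ acts faithfully on a function field $K$ of transcendence degree $d$ over $k$, and $\beta=(b_1,\dots,b_{n-d})$ consists of nonzero characters that generate $H^\vee$. There is also a lifting condition on characters, which is automatic for the symbols of the varieties below. We agree that \emph{an expression in which $\beta$ has a zero entry stands for $0$}.

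A symbol is unchanged by conjugation and by reordering $\beta$. Of the remaining relations we use the following.

\medskip
\noindent
\textbf{(B1):} A symbol with $b_1+b_2=0$ is zero.

\medskip
\noindent
\textbf{(B2):} A symbol with $b_1\ne b_2$ is a sum of three terms. Two have the same group and field, and the sequences
\[ (b_1,b_2-b_1,b_3,\dots),\qquad (b_2,b_1-b_2,b_3,\dots). \]
The third has group $\ker(b_1-b_2)$ and field $K(t)$, and its sequence is the restriction of $(b_2,b_3,\dots)$.

\medskip
In the indexed group $\Burn_{n,\{0\}}(G)$ of \cite[Section 4]{struct} we need only the symbols
\[ \fs=(C\subseteq H,Y\actsfromleft K,\beta,c) \]
whose first entry is the scalar subgroup. Now $\beta$ has $n-1-d$ nonzero entries, which generate $(H/C)^\vee$, and $c\in H^\vee$ restricts to a generator of $C^\vee$. The relations are the same, with $c$ carried along by restriction. We write $\fs^-$ for $\fs$ with $c$ replaced by $-c$.

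The homomorphisms called $\eta_{\{0\}}$, $\psi_{\{0\}}$, $\omega_{\{0\}}$ in \cite{KT} are
\begin{align*}
\eta(\fs)&=(H/C,Y\actsfromleft K,\beta)&&\in\Burn_{n-1}(G/C),\\
\psi(\fs)&=(H,Y\actsfromleft K,\beta\cup(c))&&\in\Burn_n(G),\\
\omega(\fs)&=(\ker c,\widetilde Y/\ker c\actsfromleft K(t),\beta|_{\ker c})&&\in\Burn_n(G).
\end{align*}
Here $\widetilde Y\subseteq G$ is the pre-image of $Y$. It acts on $t$ through a $K^\times$-valued cocycle that restricts to $c$ on $H$; such a cocycle is unique up to coboundary, by Hilbert's Theorem 90. So if $K=k(F)$ and $c$ is the character of a $\widetilde Y$-linearized line bundle on $F$, then $K(t)$ is the function field of its total space.

The next lemma is \cite[Proposition 4.7(i)]{BnG}. We repeat the argument, since we need it for indexed symbols.

\begin{lemm}
\label{lem.vanish}
A symbol, indexed or not, is zero if a nonempty subsequence of $\beta$ has sum zero.
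\end{lemm}

\begin{proof}
Say $b_1+\dots+b_j=0$, and use induction on $j\ge 2$. By \textbf{(B1)} we may assume $b_1+b_2\ne 0$, so $j\ge 3$. Apply \textbf{(B2)} to the sequence $(b_1,b_1+b_2,b_3,\dots)$. The first term on the right is the given symbol. The left side and the other two terms contain $b_1+b_2,b_3,\dots,b_j$, or their restrictions, and so vanish by induction.
\end{proof}

\subsection*{Classes}
Let $G$ act on a smooth irreducible quasi-projective variety $X$. A \emph{fixed component} is an irreducible component $F$ of the smooth subscheme $X^S$, for some subgroup $S\subseteq G$. Let $G_F$ and $H_F$ be the subgroups that preserve $F$ and that fix it pointwise, respectively. Then $F$ is also a component of $X^{H_F}$.

The action is in \emph{divisorial form} if there are $G$-linearized line bundles such that the stabilizer of each geometric point acts faithfully on the sum of their fibers. This is Assumption 2 of \cite{BnG}; see Remark 3.2 there. It implies that $H_F$ is abelian and central in $G_F$. With $\beta_F$ the sequence of weights of $H_F$ on the normal bundle of $F$, one forms the sum
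\begin{equation}
\label{eqn.class}
\sum_{F\bmod G}(H_F,G_F/H_F\actsfromleft k(F),\beta_F)\in\Burn_{\dim X}(G)
\end{equation}
over the $G$-orbits of fixed components.

\begin{theo}[{\cite[Theorem 5.1, Lemma 5.3]{BnG}}]
\label{theo.inv}
Let $G$ act generically freely on a smooth quasi-projective variety $U$. Let $X\to U$ be an equivariant projective birational morphism, with $X$ smooth and in divisorial form. Then \eqref{eqn.class} depends only on $U$.
\end{theo}

This element is $[U\actsfromright G]^{\mathrm{naive}}$, written $[U\actsfromright G]$ when $U$ is projective.

\subsection*{Line bundles}
By a \emph{model} of $\bP(V)$ we mean an equivariant birational morphism $X\to\bP(V)$, where $X$ is smooth, projective, and in divisorial form for $G/C$. Let $L$ be the pullback of $\cO(-1)$. As $C$ acts faithfully on the fibers of $L$, adding $L$ to the given line bundles shows that the $G$-action also satisfies the condition on stabilizers. For a fixed component $F$, let $c_F$ be the character of $H_F$ on $L|_F$, and put
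\[ \fs_F:=(C\subseteq H_F,G_F/H_F\actsfromleft k(F),\beta_F,c_F). \]
The indexed classes of \cite[Definition 5.3]{KT} are
\[
[X\actsfromright G]_{(\cO(-1))}:=\sum_{F\bmod G}\fs_F,\qquad
[X\actsfromright G]_{(\cO(1))}:=\sum_{F\bmod G}\fs_F^-.
\]

\begin{rema}
\label{rem.notation}
In \cite{KT} these are written $[\bP(V)\actsfromright G]_{(\cO(\mp 1))}$. That notation is legitimate because the proof of Theorem~\ref{theo.inv}, with $c$ carried along, shows that the model does not matter \cite[Proposition 5.6]{KT}. None of our proofs uses this fact.
\end{rema}

\begin{prop}
\label{prop.three}
For every model $X$ of $\bP(V)$, with $\xi:=[X\actsfromright G]_{(\cO(-1))}$ and $\xi^-:=[X\actsfromright G]_{(\cO(1))}$, we have
\begin{align*}
[\bP(V)\actsfromright G/C]&=\eta(\xi),\\
[V\actsfromright G]^{\mathrm{naive}}&=\omega(\xi)+\psi(\xi),\\
[\bP(1\oplus V)\actsfromright G]&=\omega(\xi)+\psi(\xi)+\psi(\xi^-).
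\end{align*}
\end{prop}

\begin{proof}
The first identity holds term by term. For the others we argue as in \cite[Proposition 5.2]{struct}. The inclusion $L\subseteq X\times V$ gives equivariant projective birational morphisms
\[ L\to V,\qquad \bP(1\oplus L)\to\bP(1\oplus V). \]
Their sources are in divisorial form for $G$, by pullback of line bundles from $X$, so they compute the classes.

Let $F$ be a component of $X^S$. Over $F$, the locus fixed by $S$ is the whole bundle if $c_F|_S=0$. Otherwise it is the zero section, together with the section at infinity in the case of $\bP(1\oplus L)$. Hence every fixed component of the bundle maps onto a fixed component $F$ of $X$, and those that map onto $F$ are:
\begin{itemize}
\item the whole bundle over $F$, with group $\ker c_F$, provided that $F$ is a component of $X^{\ker c_F}$, that is, no entry of $\beta_F$ is trivial on $\ker c_F$;
\item the zero section over $F$, with group $H_F$ and additional normal weight $c_F$, provided that $c_F\ne0$;
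\item in $\bP(1\oplus L)$, the section at infinity over $F$, with group $H_F$ and additional normal weight $-c_F$, provided that $c_F\ne 0$.
\end{itemize}
Each is preserved by exactly $G_F$. The contributions are therefore $\omega(\fs_F)$, $\psi(\fs_F)$, and $\psi(\fs_F^-)$.
\end{proof}

\section{The De Concini-Procesi model for sums of weight spaces}
\label{sect.model}

Consider the subspaces of $V$ that are sums of weight spaces of a single abelian subgroup of $G$, and let $\cA$ be the set of all their intersections. This is a finite $G$-stable set of subspaces defined over $k$, and it contains $0$ and $V$. From now on, $X$ is the closure of the image of
\[ \bP(V)\dashrightarrow\prod_{A\in\cA,\ A\ne V}\bP(V/A). \]
It is geometrically integral, and projection to the factor $A=0$ is an equivariant birational morphism $X\to\bP(V)$. Points $x=(x_A)$ are taken over an algebraic closure of $k$, and we extend scalars when working with them.

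For a chain
\[ \Lambda:\quad 0=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_r=V \]
in $\cA$, put $P_\Lambda:=\prod_{i=1}^r\bP(A_i/A_{i-1})$. Let $P_\Lambda^\circ$ consist of those $(\ell_1,\dots,\ell_r)$ for which each $A_i$ is the smallest member of $\cA$ containing the pre-image of $\ell_i$ in $V$. It is open and dense, since we remove finitely many proper linear subspaces from each factor. Define the locally closed subvariety
\[ X_\Lambda:=\{x\in X\mid (x_{A_0},\dots,x_{A_{r-1}})\in P^\circ_\Lambda\}. \]
Every $x$ lies in exactly one $X_\Lambda$: starting from $A_0=0$, the line $x_{A_{i-1}}$ determines $A_i$.

\begin{lemm}
\label{lem.chart}
Let $(\ell_1,\dots,\ell_r)\in P_\Lambda^\circ$. Choose splittings
\[ A_i=A_{i-1}\oplus\langle e_i\rangle\oplus U_i, \]
where $e_i$ spans $\ell_i$ modulo $A_{i-1}$.
\begin{itemize}
\item[(i)] A member of $\cA$ that contains $e_1,\dots,e_j$ contains $A_j$.
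\item[(ii)] There is a unique $x\in X$ with $x_{A_{i-1}}=\ell_i$ for all $i$. A neighborhood of $x$ is isomorphic to a neighborhood of the origin in
\[ E:=\A^{r-1}\times U_1\times\dots\times U_r. \]
In the resulting coordinates $(t,u)$, the stratum $X_\Lambda$ is $\{t=0\}$, and its projection to $P_\Lambda$ is $u\mapsto([e_i+u_i])_i$.
\item[(iii)] If a subgroup $S$ fixes $x$, the splittings can be chosen $S$-stable. Let $\chi_i$ be the character of $S$ on $\langle e_i\rangle$. Then the chart is equivariant for the linear action
\begin{equation}
\label{eqn.tangent}
E=\bigoplus_{i=1}^{r-1}(\chi_{i+1}-\chi_i)\ \oplus\ \bigoplus_{i=1}^r U_i\otimes(-\chi_i).
\end{equation}
\end{itemize}
\end{lemm}

\begin{proof}
(i) If $A\in\cA$ contains $A_{j-1}$ and $e_j$, it contains $A_j$, by the definition of $P^\circ_\Lambda$. Use induction on $j$.

(ii) For $(t,u)\in E$ put
\[ w_r:=e_r+u_r,\qquad w_i:=e_i+u_i+t_iw_{i+1}\quad(i<r). \]
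Given $A\in\cA$, $A\ne V$, let $j$ be the first index with $e_j\notin A$. By (i), such an index exists, and $A\supseteq A_{j-1}$. Hence
\[ w_1\equiv t_1\cdots t_{j-1}w_j\pmod A, \]
and at the origin $w_j=e_j\notin A$. So $(t,u)\mapsto[w_1]$ lifts to a rational map $\varphi\colon E\dashrightarrow X$, regular at the origin, whose component at $A$ is $[w_j]$.

In particular, the component at $A_{i-1}$ is $[w_i]$. The vector $w_i$ has $e_i$-coordinate $1$, $U_i$-component $u_i$, and, for $i<r$, $e_{i+1}$-coordinate $t_i$. Reading off these data defines a rational map $\rho\colon X\dashrightarrow E$ with $\rho\circ\varphi=\mathrm{id}$. It is regular at every $y$ such that each $y_{A_{i-1}}$ has nonzero $e_i$-coordinate. Since $\dim E=n-1=\dim X$, the maps $\varphi$ and $\rho$ are inverse birational maps.

The point $\varphi(0)$ has the required components $\ell_i$. If $x$ is any point with these components, then $\rho$ is regular at $x$ and $\rho(x)=0$, so $x=\varphi(0)$. Thus $x$ is unique, and $\varphi$ and $\rho$ are inverse isomorphisms near $0$ and $x$. Finally, for $i<r$ the point $[w_i]$ lies in $\bP(A_i/A_{i-1})$ exactly when $t_i=0$, and then $w_i=e_i+u_i$.

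(iii) The group $S$ preserves the chain of $x$ and the lines $\ell_i$, so Maschke's theorem gives stable splittings. For the action \eqref{eqn.tangent}, descending induction on $i$ gives
\[ w_i(t,u)\cdot g=\chi_i(g)\,w_i((t,u)\cdot g),\qquad g\in S. \qedhere \]
\end{proof}

\begin{prop}
\label{prop.model}
The variety $X$ is a model of $\bP(V)$, and each projection $X_\Lambda\to P_\Lambda^\circ$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.chart}(ii), $X$ is smooth, and the projection is bijective and a local isomorphism. Let $L_A$ be the pullback of $\cO_{\bP(V/A)}(-1)$. The bundles $L_A\otimes L^{-1}$ are $G/C$-linearized. Suppose that $g$ fixes $x$ and acts trivially on all their fibers at $x$. In a chart for $S=\langle g\rangle$, the vectors $e_1,\dots,e_r$ then lie in one eigenspace of $g$. This eigenspace belongs to $\cA$, so it is $V$, by Lemma~\ref{lem.chart}(i). Hence $g\in C$.
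\end{proof}

\section{Computing the classes}
\label{sect.comp}

\begin{defi}
\label{def.sigma}
An \emph{ordered weight decomposition} is a sequence $\sigma=(V_1,\dots,V_r)$ that lists each nonzero weight space of some abelian subgroup of $G$ exactly once. These form a finite $G$-set $\Sigma$. Let $G_\sigma$ be the group of elements of $G$ that preserve every $V_i$, and $H_\sigma$ the subgroup of those that act by a scalar on every $V_i$. With $\chi_i$ the character of $H_\sigma$ on $V_i$, and $P_\sigma$, $\beta_\sigma$ as in the Introduction, put
\[ \fs_\sigma:=(C\subseteq H_\sigma,\ G_\sigma/H_\sigma\actsfromleft k(P_\sigma),\ \beta_\sigma,\ \chi_1). \]
\end{defi}

The group $H_\sigma$ is abelian and contains the subgroup that defines $\sigma$. So the $\chi_i$ are distinct, the $V_i$ are the weight spaces of $H_\sigma$, and $G_\sigma=Z_G(H_\sigma)$. The partial sums $A_i=V_1\oplus\dots\oplus V_i$ form a chain $\Lambda(\sigma)$ in $\cA$. Let $F_\sigma$ be the closure of $X_{\Lambda(\sigma)}$.

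\begin{lemm}
\label{lem.good}
Each $F_\sigma$ is a fixed component, with symbol $\fs_\sigma$. The map $\sigma\mapsto F_\sigma$ is equivariant and injective.
\end{lemm}

\begin{proof}
Equivariance is clear. The generic point of $F_\sigma$ determines $\Lambda=\Lambda(\sigma)$. Let $N\subseteq G$ be the stabilizer of $\Lambda$, and choose an $N$-stable complement $W_i$ to $A_{i-1}$ in $A_i$. Then $H_\sigma\subseteq N$ acts on $W_i\cong A_i/A_{i-1}$ by $\chi_i$, so $W_i=V_i$. Thus $\Lambda$ determines $\sigma$. This proves injectivity, and hence $G_{F_\sigma}=G_\sigma$.

By Proposition~\ref{prop.model}, $F_\sigma$ is $G_\sigma$-equivariantly birational to $P_\Lambda=P_\sigma$, so $H_{F_\sigma}=H_\sigma$. Take a chart for $S=H_\sigma$ at a point of $X_\Lambda$. By \eqref{eqn.tangent}, the action on $u$ is trivial, and the weights on $t$ are the entries of $\beta_\sigma$, which are nonzero. So $F_\sigma$ is a component of $X^{H_\sigma}$, with normal weights $\beta_\sigma$. The fiber of $L$ at this point is a line in $V_1$, and has character $\chi_1$.
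\end{proof}

\begin{lemm}
\label{lem.key}
If a fixed component $F$ is not of the form $F_\sigma$, then a nonempty subsequence of $\beta_F$ has sum zero.
\end{lemm}

\begin{proof}
Put $H:=H_F$. Let $X_\Lambda$ be the stratum that contains the generic point of $F$, and take a chart for $S=H$ at a point of $F\cap X_\Lambda$, with characters $\chi_1,\dots,\chi_r\in H^\vee$. In this chart $F$ is the linear subspace $E^H$, and $\beta_F$ lists the nonzero weights in \eqref{eqn.tangent}. Since $F$ lies in the closure of $X_\Lambda$, we have $E^H\subseteq\{t=0\}$. So all $r-1$ differences $\chi_{i+1}-\chi_i$ are nonzero, and they form a subsequence of $\beta_F$.

Suppose that $\chi_i$ is a weight of $\langle e_j\rangle\oplus U_j$ for some $i<j$. We have
\[ (\chi_{i+1}-\chi_i)+\dots+(\chi_j-\chi_{j-1})+(\chi_i-\chi_j)=0. \]
The last term is either zero, or a nonzero weight of $U_j\otimes(-\chi_j)$ and thus a further entry of $\beta_F$. In both cases we obtain the required subsequence.

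Suppose now that this happens for no $i<j$. In particular the $\chi_j$ are distinct. The sum of the weight spaces of $H$ for $\chi_1,\dots,\chi_j$ belongs to $\cA$ and contains $e_1,\dots,e_j$. By Lemma~\ref{lem.chart}(i), it contains $A_j$. Therefore $\chi_j$ is the only weight of $V_j:=\langle e_j\rangle\oplus U_j$. It follows that the $V_j$ are the weight spaces of $H$, so $\sigma:=(V_1,\dots,V_r)$ lies in $\Sigma$ and $\Lambda=\Lambda(\sigma)$. Moreover $E^H=\{t=0\}$. Hence $F=F_\sigma$, contrary to the hypothesis.
\end{proof}

\begin{theo}
\label{theo.indexed}
The indexed classes of $\bP(V)$, computed on the model $X$, are
\[
[X\actsfromright G]_{(\cO(-1))}=\sum_{\sigma\in\Sigma/G}\fs_\sigma,\qquad
[X\actsfromright G]_{(\cO(1))}=\sum_{\sigma\in\Sigma/G}\fs_\sigma^-
\]
in $\Burn_{n,\{0\}}(G)$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem.good}, the components $F_\sigma$ contribute the stated sums. By Lemmas~\ref{lem.key} and~\ref{lem.vanish}, all other components contribute zero.
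\end{proof}

Together with Proposition~\ref{prop.three}, this proves the main result.

\begin{theo}
\label{theo.main}
Let $\xi$ and $\xi^-$ be the indexed classes of $\bP(V)$ for $\cO(-1)$ and $\cO(1)$, computed on any model. Then
\begin{align*}
[\bP(V)\actsfromright G/C]&=\eta(\xi)=\sum_{\sigma\in\Sigma/G}\eta(\fs_\sigma),\\
[V\actsfromright G]^{\mathrm{naive}}&=\omega(\xi)+\psi(\xi)
=\sum_{\sigma\in\Sigma/G}\big(\omega(\fs_\sigma)+\psi(\fs_\sigma)\big),\\
[\bP(1\oplus V)\actsfromright G]&=\omega(\xi)+\psi(\xi)+\psi(\xi^-)\\
&=\sum_{\sigma\in\Sigma/G}\big(\omega(\fs_\sigma)+\psi(\fs_\sigma)+\psi(\fs^-_\sigma)\big).
\end{align*}
Here $\eta(\fs_\sigma)$ is the summand in \eqref{eqn.intro}, and
\begin{align*}
\omega(\fs_\sigma)&=\Big(\ker\chi_1,\ G_\sigma/\ker\chi_1\actsfromleft
k\big(V_1\times{\textstyle\prod_{i\ge2}}\bP(V_i)\big),\ \beta_\sigma|_{\ker\chi_1}\Big),\\
\psi(\fs_\sigma)&=\big(H_\sigma,\ G_\sigma/H_\sigma\actsfromleft k(P_\sigma),\ \beta_\sigma\cup(\chi_1)\big),\\
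\psi(\fs^-_\sigma)&=\big(H_\sigma,\ G_\sigma/H_\sigma\actsfromleft k(P_\sigma),\ \beta_\sigma\cup(-\chi_1)\big),
\end{align*}
where a term whose sequence contains the zero character is omitted.
\end{theo}

\begin{rema}
\label{rem.algorithm}
To list $\Sigma/G$, run through the conjugacy classes of abelian subgroups $H\subseteq G$. Keep $H$ if it contains every element of $G$ that is scalar on each of its weight spaces. Then order its $r$ distinct weights in all possible ways, up to the free action of $N_G(H)/Z_G(H)$ on orderings. Each group kept gives $r!/[N_G(H):Z_G(H)]$ elements of $\Sigma/G$.
\end{rema}

\section{Examples}
\label{sect.exa}

\begin{exam}
Let $V$ be the standard $3$-dimensional representation of $\fS_4$. Then $C$ is trivial, and all seven conjugacy classes of abelian subgroups are kept in Remark~\ref{rem.algorithm}. Below, $\fK_4$ is the normal Klein subgroup, and $a$, $b$ denote suitable generators of the character group of a noncyclic $H$.
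\[
\begin{array}{c|c|l}
H & P_\sigma & (\chi_1,\dots,\chi_r)\\ \hline
\mathrm{triv} & \bP^2 & (0)\\
\langle(1,2)\rangle & \bP^1 & (0,1),\ (1,0)\\
\langle(1,2)(3,4)\rangle & \bP^1 & (0,1),\ (1,0)\\
C_3 & \mathrm{point} & (0,1,2),\ (1,2,0),\ (1,0,2)\\
C_4 & \mathrm{point} & (1,2,3),\ (1,3,2),\ (2,1,3)\\
\langle(1,2),(3,4)\rangle & \mathrm{point} & (0,b,a),\ (a,0,b),\ (a,b,0)\\
\fK_4 & \mathrm{point} & (b,a+b,a)
\end{array}
\]
Theorem~\ref{theo.indexed} gives fifteen symbols. The recursion, carried out in the proof of \cite[Proposition 9.4]{KT}, ends with sixteen. They are these fifteen and one more, with group $\langle(1,2)\rangle$ and $\beta=(1,1)$, which vanishes by \textbf{(B1)}.
\end{exam}

\begin{exam}
Suppose that $C$ is nontrivial and acts on $V$ by the character $\epsilon$. The group $\ker\chi_1$ always meets $C$ trivially, and $H_\sigma=C$ only for $\sigma=(V)$. So the terms with group $C$ in the formula for $[\bP(1\oplus V)\actsfromright G]$ are exactly
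\[
(C,G/C\actsfromleft k(\bP(V)),(\epsilon))+(C,G/C\actsfromleft k(\bP(V)),(-\epsilon)).
\]
Pairs of this form are used in \cite[Sections 10 and 11]{KT} to distinguish linear actions on $\bP^2$ and $\bP^3$.
\end{exam}

\end{document}
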